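# Optimality of Detector-Based Tests in Regression Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tests built from detectors by Convex Programming are near-optimal for convex hypotheses in the Gaussian, Poisson and discrete observation schemes. They can be built in many other models, but there they come with no guarantee of optimality. We determine the loss for regression with known random design and a general response model, and show that it cannot be avoided. Each model has an explicit constant $\Gamma\in[1,\infty]$. A detector-based test separates hypotheses at squared Hellinger distance $\delta$, with risk $\epsilon$, from about $\Gamma\delta^{-1}\ln(1/\epsilon)$ observations. Unless NP = RP, no polynomial-time test attains a smaller constant, even on instances where $\delta^{-1}\ln(1/\epsilon)$ observations suffice statistically.

Consequently, if NP ≠ RP, a nondegenerate model admits efficient near-optimal tests exactly when its parameter has an unbiased estimate with bounded variance. For categorical responses and a uniform design on $n$ points, the price of efficient computation is a factor $n^{1-1/k+o(1)}$ in sample size, where $k$ is the number of responses needed for unbiased estimation. In logistic regression this factor is $n^{1-o(1)}$.

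## 1 Introduction

This paper takes up a question left open by Juditsky and Nemirovski [14]. Their work, like that of Goldenshluger, Juditsky and Nemirovski [10], rests on the following device.

> A *detector* for two families $\mathcal P_1,\mathcal P_2$ of distributions is a real function $\phi$ of the observation. Its *risk* $\epsilon_\star$ is the larger of $\sup_{P\in\mathcal P_1}\mathbf E_Pe^{-\phi}$ and $\sup_{P\in\mathcal P_2}\mathbf E_Pe^{\phi}$. Given $K$ i.i.d. observations, the test which decides by the sign of $\sum_t\phi(\omega_t)$ errs with probability at most $\epsilon_\star^K$.

When the hypotheses restrict a parameter to convex sets, two facts are known.

1. In *good* observation schemes, notably the Gaussian, Poisson and discrete ones, the best detector solves a convex program, and its test is near-optimal [10].
2. A detector can be computed whenever the logarithm of the moment-generating function has a convex-concave upper bound [14]. This covers far more models, but near-optimality is no longer guaranteed.

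The restriction in the first item is serious. For example, its concavity requirement fails for natural parameters of exponential families [7]. So we ask: outside the good schemes, could another efficient test do better than a detector?

We answer this for regression models. One observes a random design point $i$ and a response $y\sim P_{f_i}$, where $\{P_\mu\}$ is a fixed parametric family, and the hypotheses place the signal $f$ in one of two polytopes. Let $\delta$ be the squared Hellinger distance between the hypotheses.

- **A)** The family determines a constant $\Gamma$. A detector computed as in [14] attains risk $\epsilon$ with about $\Gamma\delta^{-1}\ln(1/\epsilon)$ observations.
- **B)** *Unless NP = RP, no polynomial-time test attains a smaller constant*, even on instances where an unrestricted test attains the constant 1. The same $\Gamma$ is the worst-case constant for unrestricted tests, so it also measures the failure of Le Cam's two-point bound.
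- **C)** For nondegenerate families, $\Gamma<\infty$ exactly when some transformation of the response has mean $\mu$ and bounded variance. For categorical responses we also find the exact exponent of the loss when $\Gamma=\infty$.

Statement A) follows readily from the theory of Le Cam [15] and Birgé [4]. Our contribution is B) and C), together with a related result for fixed design. The lower bounds concern the worst case over instances, with the response model held fixed.

Sufficient conditions for tightness of the two-point bound on convex sets were given in [8, 10, 13]. The closest work is that of Polyanskiy and Wu [16], who treat mixture models and a wider class of exponential families. Gaps between statistical and computational sample sizes under worst-case assumptions were proved for sparse regression in [22], and for specially constructed concept classes in [5]. Here the constraints are linear, the response model is prescribed, and the threshold is exact. Turning the gap of a relaxation into a matching hardness result is in the spirit of Raghavendra's theorem on constraint satisfaction [17], although the argument is different.

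The paper is organized as follows. Section 2 describes the problem and the constant $\Gamma$. Section 3 contains the test and the main theorem. Section 4 applies them to classify response models, and Section 5 treats fixed design. Proofs are in the appendix.

## 2 Setup

We write $[n]=\{1,\dots,n\}$, $|\cdot|$ for the Euclidean norm, $\mathrm{TV}$ for total variation distance, and
$$h^2(P,Q)=1-\int\sqrt{dP\,dQ}.$$
Then $h$ is a metric, and $h^2\le \mathrm{TV}\le\sqrt2\,h$.

### 2.1 Response models and convex hypotheses

A *response model* is a family $\{P_\mu:\mu\in\mathcal M\}$ of distributions on a space $\mathcal Y$, with densities $p_\mu$. We assume that $\mathcal M\subset\mathbf R^m$ is a rational polytope with nonempty interior, and that $\mu\mapsto P_\mu$ is injective and continuous in total variation. Constants may depend on the model.

An *instance* consists of

- a *design*, which is a rational probability vector $w$ on $[n]$;
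- nonempty polytopes $U_1,U_2\subset\mathcal M^n$, described by rational linear inequalities, possibly with auxiliary variables.

A signal $f\in\mathcal M^n$ defines the distribution $P^f$ of an observation $\omega=(i,y)$, where $i\sim w$ and $y\sim P_{f_i}$. Hypothesis $H_\chi$, $\chi=1,2$, states that $f\in U_\chi$. For example, in a generalized linear model $f_i=\eta_i^Tx$, where the $\eta_i$ are regressors and each hypothesis imposes linear constraints on $x$.

The *risk* of a test is its largest error probability over both hypotheses. Let $K_*(\epsilon)$, $0<\epsilon<1/2$, be the least number of i.i.d. observations for which some test has risk at most $\epsilon$. Put
$$\delta=\min_{f\in U_1,\,g\in U_2}h^2(P^f,P^g)=\min_{f\in U_1,\,g\in U_2}\sum_iw_i\,h^2(P_{f_i},P_{g_i}).$$
The two-point bound (see [10, Theorem 2.1]) reads
$$(1-\delta)^{K_*(\epsilon)}\le2\sqrt{\epsilon(1-\epsilon)}.\tag{1}$$

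### 2.2 Polynomial-time tests

To discuss running time we need to discretize the model.

> **Assumption I.** Given $\tau\in(0,1)$, one can construct in time $\mathrm{poly}(1/\tau)$ a finite rational set $A\subset\mathcal M$ and a finite partition of $\mathcal Y$ into *bins* $B_r$ such that:
>
> (a) every $\mu\in\mathcal M$ is a convex combination of points $a\in A$ with $\mathrm{TV}(P_a,P_\mu)\le\tau$;
>
> (b) for some distributions $W_r$, one has $\mathrm{TV}\big(P_\mu,\sum_rP_\mu(B_r)W_r\big)\le\tau$ for all $\mu$;
>
> (c) for rational $a\in\mathcal M$, the numbers $P_a(B_r)$ can be computed within $\tau'$ in time polynomial in $1/\tau$, $1/\tau'$ and the bit length of $a$.

This assumption is in force throughout. In our examples, uniform grids and truncation of the tails suffice. When $\mathcal Y$ is finite, the bins are its points.

A *polynomial-time test* is a randomized algorithm which receives an instance and $K$ observations, and runs in time polynomial in $K$ and the bit length of the instance. It reads responses through their bin numbers in one such partition of its choice.

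### 2.3 The mixing constant

A *prior* is a finitely supported distribution $\lambda$ on $\mathcal M$. Its barycenter and the corresponding mixture are
$$\bar\lambda=\sum_a\lambda(a)a,\qquad P_\lambda=\sum_a\lambda(a)P_a .$$
The *mixing constant* of the model is the smallest $\Gamma$ such that
$$h^2(P_{\bar\lambda},P_{\bar\lambda'})\le\Gamma\,h^2(P_\lambda,P_{\lambda'})\quad\text{for all priors }\lambda,\lambda'.\tag{2}$$
If there is no such number, $\Gamma=\infty$. Always $\Gamma\ge1$, with equality when $\mu\mapsto P_\mu$ is affine.

### 2.4 Basic examples

Consider a minimal exponential family with sufficient statistic $T$, parameterized by $\mu=\mathbf E_\mu T$. Suppose that all points of $\mathcal M$ correspond to interior natural parameters. Let $V(\mu)$ and $C(\lambda)$ be the covariance matrices of $T$ under $P_\mu$ and $P_\lambda$. Let $\kappa$ be the smallest number such that $C(\lambda)\preceq\kappa V(\bar\lambda)$ for all priors.

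**Proposition 2.1.** *One has $\kappa\le\Gamma\le\frac{\pi^2}{8}\kappa$. If $V$ is constant, then $\Gamma=\kappa$.*

For the proof, see Appendix A.1. A distribution on $[a,b]$ with mean $x$ has variance at most $(b-x)(x-a)$, and this bound is attained. This gives the following values.

| Response | $\mathcal M$ | $\kappa$ |
|---|---|---|
| $\mathcal N(\mu,I_m)$ | any polytope | $1+\frac14\mathrm{diam}^2\mathcal M$ |
| Poisson$(\mu)$ | $[a,b]$, $a>0$ | $1+(\sqrt b-\sqrt a)^2$ |
| $\mathcal N(0,\mu)$ | $[1,b]$ | $1+3(b-1)^2/(8b)$ |

There is no conflict with [10]. In the Gaussian and Poisson schemes of that paper, each observation includes every coordinate of the signal.

## 3 Detectors and hypothesis testing

### 3.1 Construction

For a bounded function $\phi(i,y)$, put
$$\Phi(\phi;f)=\ln\sup\Big\{\sum_iw_i\,\mathbf E_{y\sim P_{\lambda_i}}e^{\phi(i,y)}:\ \bar\lambda_i=f_i\text{ for all }i\Big\}.$$
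This function is convex in $\phi$, concave in $f$, and bounds $\ln\mathbf E_{P^f}e^\phi$ from above. If we encode an observation by the indicator vector of its design point and bin, detectors constant on bins become affine. Thus $\Phi$ supplies regular data in the sense of [14], and a detector is obtained from
$$\min_\phi\ \max_{f\in U_1,\,g\in U_2}\tfrac12\big[\Phi(-\phi;f)+\Phi(\phi;g)\big].$$

**Proposition 3.1.** *Given an instance and $\tau\in(0,1)$, one can compute, in time polynomial in $1/\tau$ and the size of the instance, a detector with risk at most $1-\delta/\Gamma+\tau$. Taking $\tau=K^{-2}$ gives a polynomial-time test whose risk is at most $\epsilon$ whenever*
$$K\ge\Gamma\delta^{-1}\big(\ln(1/\epsilon)+1\big).$$

For the proof, see Appendix A.2. The test needs to know neither $\delta$ nor $\Gamma$.

### 3.2 Main result

**Theorem 3.2.** *Let $1\le\gamma<\Gamma\le\infty$. There are arbitrarily small $\delta_0>0$ such that the following holds for all sufficiently small $\epsilon$, with*
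$$K_0=\lceil\delta_0^{-1}\ln(1/\epsilon)\rceil,\qquad K=\lfloor\gamma K_0\rfloor .$$

*(i) There is an instance with $\delta\ge\delta_0$ and $K_*(\epsilon)>K$.*

*(ii) Unless NP = RP, no polynomial-time test with $K$ observations has risk at most $\epsilon$ on all instances satisfying*
$$\delta_0\le\delta\le1/2\quad\text{and}\quad K_*(\epsilon)\le K_0 .$$

*Both statements hold already for uniform designs.*

Thus the constant in Proposition 3.1 is exact. By (1), that test uses at most $(2+o(1))\Gamma K_*(\epsilon)$ observations as $\epsilon,\delta\to0$. If NP ≠ RP, the best ratio to $K_*(\epsilon)$ attainable in polynomial time therefore lies between $\Gamma$ and $2\Gamma$ in this limit. The factor 2 is already present in [10].

The proof is in Appendices A.3–A.5. Here is its idea. Take priors $\lambda_1,\lambda_2$ which violate (2) with $\gamma$ in place of $\Gamma$. We build $U_\chi$ from a Boolean formula $\Psi_\chi$.

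- If $\Psi_\chi$ is unsatisfiable, all signals in $U_\chi$ are close to one known signal, made of barycenters.
- If $\Psi_\chi$ is satisfiable, $U_\chi$ also contains oscillating signals, whose responses imitate the mixtures.

Most design points serve only to reveal whether the signal oscillates. A test which knows an unsatisfiable formula can reject the corresponding hypothesis when it sees oscillation, and otherwise compare the barycenters. A test without this knowledge has to compare the mixtures.

## 4 Application: classifying response models

In this section the model is *nondegenerate*, meaning that for some $C$,
$$C^{-1}|\mu-\nu|\le h(P_\mu,P_\nu)\le C|\mu-\nu|\quad\text{for all }\mu,\nu\in\mathcal M.\tag{3}$$
This holds for smooth identifiable models with positive definite Fisher information.

### 4.1 Models with near-optimal tests

Call a test *near-optimal* if there is a constant $C$ such that its risk is at most $\epsilon$ whenever $K\ge CK_*(\epsilon)$, for all $\epsilon\le0.1$ and all instances with $\delta\le1/2$.

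**Theorem 4.1.** *For a nondegenerate model, the following are equivalent.*

*(a) There is $T:\mathcal Y\to\mathbf R^m$ with $\mathbf E_\mu T=\mu$ for all $\mu$ and $\sup_\mu\mathbf E_\mu|T|^2<\infty$.*

*(b) $\Gamma<\infty$.*

*(c) For some $C$, every instance satisfies $K_*(\epsilon)\le C\delta^{-1}\ln(1/\epsilon)$ for all $\epsilon\le0.1$.*

*These conditions imply that a near-optimal polynomial-time test exists. Unless NP = RP, they are also necessary for this.*

For the proof, see Appendix A.6. Condition (a) fails in two standard cases.

- *Poisson regression with logarithmic link.* Unbiasedness would give $\sum_jT(j)z^j/j!=e^z\ln z$ on an interval. By analyticity this would persist as $z\downarrow0$, where only the left side stays bounded.
- *Gaussian regression with unknown mean $\theta$ and variance $v$.* Every expectation $u(\theta,v)$ satisfies $\partial_vu=\frac12\partial_\theta^2u$, and the function $u=v$ does not.

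### 4.2 Categorical responses

Let $\mathcal Y$ be finite. Following Halmos [11], define the *degree* $k$ as the least number of i.i.d. responses from which $\mu$ has an unbiased estimate. Put $k=\infty$ if there is none. Equivalently, $k$ is the least degree of a polynomial map taking the probability vector $P_\mu$ to $\mu$.

**Theorem 4.2.** *Consider a nondegenerate model of degree $k$ with finite $\mathcal Y$. Fix $\epsilon\in(0,1/2)$, and consider instances with uniform design on $n$ points.*

*(i) For some $C$, a polynomial-time test has risk at most $\epsilon$ whenever $K\ge Cn^{1-1/k}K_*(\epsilon)$.*

*(ii) Let $0\le\beta<1-1/k$. There is a constant $K_0$ such that, unless NP = RP, no polynomial-time test with $O(n^\beta)$ observations has risk at most $\epsilon$ on all instances with $K_*(\epsilon)\le K_0$.*

For the proof, see Appendix A.7. Every finite degree occurs: take $P_\mu\{y=1\}=\mu^{1/k}$ on $[1/4,1/2]$.

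The logit and probit models have $k=\infty$. Indeed, in these models $\mu$ is an analytic, unbounded function of the success probability on $(0,1)$, so it cannot agree with a polynomial on an interval. Efficient tests then need $n^{1-o(1)}$ observations, and for each exponent below 1 the obstruction appears on instances with bounded minimax sample size.

## 5 Beyond the scope of random design

Suppose now that exactly one response is observed at each of the $n$ design points. Let the response be binary, let $m=1$, and put $F(\mu)=P_\mu\{y=1\}$.

If $F$ is affine with values in $(0,1)$, this is a good observation scheme. By [10], the risk of the detector-based test is then at most twice the square root of the minimax risk. For every other smooth link, no bound of this kind is possible.

**Theorem 5.1.** *Let $F$ be twice continuously differentiable and not affine. There is $c>0$ such that the following holds for every $\epsilon<1/2$. Unless NP = RP, no polynomial-time test has risk at most $\epsilon$ on all fixed-design instances whose minimax risk is at most $e^{-cn}$.*

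For the proof, see Appendix A.8.

## A Proofs

For a signed measure $\zeta$ on $\mathcal M$, we define $\bar\zeta$ and the density $p_\zeta$ by linearity. The symbol $\mathrm{avg}$ denotes a uniform average.

### A.1 Proof of Proposition 2.1

**1°. Upper bound.** Put $\lambda_s=s\lambda+(1-s)\lambda'$, $\Delta=\bar\lambda-\bar\lambda'$ and $I(s)=\Delta^TV(\bar\lambda_s)^{-1}\Delta$. By Cauchy–Schwarz,
$$\int\frac{(p_\lambda-p_{\lambda'})^2}{p_{\lambda_s}}\ge\Delta^TC(\lambda_s)^{-1}\Delta\ge\frac{I(s)}\kappa .$$
Integrating the elementary identity
$$\tfrac12(\sqrt p-\sqrt q)^2=\frac1\pi\int_0^1\frac{(p-q)^2\sqrt{s(1-s)}}{sp+(1-s)q}\,ds$$
over $\mathcal Y$, we get
$$h^2(P_\lambda,P_{\lambda'})\ge\frac1{\pi\kappa}\int_0^1\sqrt{s(1-s)}\,I(s)\,ds.\tag{4}$$
On the other hand, $I(s)$ is the Fisher information of the path $s\mapsto P_{\bar\lambda_s}$. Bounding Hellinger distance by path length and applying Cauchy–Schwarz gives
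$$h^2(P_{\bar\lambda},P_{\bar\lambda'})\le\frac18\Big(\int_0^1\sqrt{I(s)}\,ds\Big)^2\le\frac\pi8\int_0^1\sqrt{s(1-s)}\,I(s)\,ds .$$
Hence $\Gamma\le\pi^2\kappa/8$. If $I$ is constant, the middle expression is $I/8$ and the right side of (4) is $I/(8\kappa)$, so $\Gamma\le\kappa$.

**2°. Lower bound.** By continuity, (2) extends to countably supported priors. Let $\lambda$ be such a prior, with atoms dense in $\mathcal M$. Let $\zeta$ have total mass zero and be supported on finitely many of these atoms. Then $z=p_\zeta/p_\lambda$ is bounded and $\bar\zeta=\mathbf E[zT]$, where expectations are under $P_\lambda$. Apply (2) to $\lambda$ and $\lambda+s\zeta$, and let $s\to0$:
$$\mathbf E[zT]^T\,V(\bar\lambda)^{-1}\,\mathbf E[zT]\le\Gamma\,\mathbf Ez^2 .$$

These functions $z$ are dense among centered square-integrable functions of $T$. Indeed, such a function orthogonal to all of them has mean zero at every atom. Its Laplace transform then vanishes on an open set, so the function is zero.

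Let $z$ tend to $v^T(T-\bar\lambda)$, with $v$ arbitrary. We get $C(\lambda)V(\bar\lambda)^{-1}C(\lambda)\preceq\Gamma C(\lambda)$, that is, $C(\lambda)\preceq\Gamma V(\bar\lambda)$. Every prior is a total variation limit of such $\lambda$, so $\kappa\le\Gamma$. ∎

### A.2 Proof of Proposition 3.1

Put $\theta=\tau/4$ and $\tau_0=\tau^3/600$, and apply Assumption I with accuracy $\tau_0$. For $a\in A$, let $\hat p_a$ be a rational probability vector within total variation $\tau_0$ of the binned $P_a$. Let $\mathcal Q_\chi$ be the polytope of distributions
$$q(i,r)=w_i\sum_{a\in A}\lambda_i(a)\hat p_a(r),$$
where the $\lambda_i$ are priors on $A$ with $(\bar\lambda_i)_{i\le n}\in U_\chi$. It has a linear description of polynomial size.

By (a), the binned version of every $P^f$, $f\in U_\chi$, is within total variation $2\tau_0$ of $\mathcal Q_\chi$. By (b), (2) and data processing, all $q\in\mathcal Q_1$, $q'\in\mathcal Q_2$ satisfy $h(q,q')\ge\sqrt{\delta/\Gamma}-2\sqrt{2\tau_0}$. Therefore $h^2(q,q')\ge\delta/\Gamma-\tau/4$.

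On the box $\|\phi\|_\infty\le\ln(1/\theta)$, put
$$M_1(\phi)=\max_{q\in\mathcal Q_1}\mathbf E_qe^{-\phi},\qquad M_2(\phi)=\max_{q'\in\mathcal Q_2}\mathbf E_{q'}e^{\phi}.$$
For given $q,q'$, choose $e^\phi$ to be $\sqrt{q/q'}$ clipped to $[\theta,1/\theta]$. Both expectations are then at most $1-h^2(q,q')+\theta$. The minimax theorem, applied to $\ln\mathbf E_qe^{-\phi}+\ln\mathbf E_{q'}e^\phi$, gives
$$\min_\phi\sqrt{M_1M_2}\le1-\delta/\Gamma+\tau/2 .$$

The function $\ln M_1+\ln M_2$ is convex and Lipschitz, and linear programming provides its values and subgradients. The ellipsoid method therefore finds $\phi$ with $\sqrt{M_1M_2}$ within $\tau/4$ of the minimum.

Add the constant $\frac12\ln(M_1/M_2)$ to $\phi$. The resulting detector has risk $\sqrt{M_1M_2}$ on $\mathcal Q_1,\mathcal Q_2$ and satisfies $e^{|\phi|}\le\theta^{-2}$. Passing to the true distributions adds at most $2\tau_0\theta^{-2}<\tau/4$. ∎

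### A.3 Polytopes built from formulas

We use the following standard consequence of the PCP theorem [1] and parallel repetition [19].

> **Label Cover theorem.** For every $\sigma>0$ there are an integer $R$ and a polynomial-time algorithm which converts a CNF formula into a bipartite graph, with a map $\psi_e:[R]\to[R]$ on each edge $e=(v',v)$. A labeling $b$ of the vertices by $[R]$ *satisfies* $e$ if $\psi_e(b_{v'})=b_v$. If the formula is satisfiable, some labeling satisfies every edge. Otherwise no labeling satisfies more than a fraction $\sigma$ of the edges.

**1°. A linear system.** Associate with this graph a linear system whose unknowns are probability vectors $q_v$ on $[R]$, one for each vertex. For every edge $e=(v',v)$, require that $\psi_e$ push $q_{v'}$ forward to $q_v$.

Given a solution, draw labels independently from the $q_v$. Edge $(v',v)$ is then satisfied with probability $|q_v|^2$. So for an unsatisfiable formula, every solution obeys
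$$\mathrm{avg}_{e=(v',v)}|q_v|^2\le\sigma.\tag{5}$$
The link between two-prover games and quadratic maximization over polytopes goes back to [3, 9].

**2°. The polytopes.** Take two formulas $\Psi_1,\Psi_2$, with edge sets $\mathcal E_1,\mathcal E_2$. If one of the two linear systems is infeasible, we have found an unsatisfiable formula in polynomial time. Suppose both are feasible.

For an integer $L$, let $\mathcal J=\mathcal E_1\times\mathcal E_2\times[L]$ and $J=|\mathcal J|$. We call the elements of $\mathcal J$ *cells*. Let $S$ be a finite set of *sites*. A *codebook* consists of nonempty finite lists $\mathcal C_{\chi b}$, for $\chi=1,2$ and $b\in[R]$, of rational maps $c:S\to\mathcal M$. Different list entries count as distinct codewords.

The design points are the pairs $(j,s)\in\mathcal J\times S$. The polytope $U_\chi$ consists of all signals
$$f(j,s)=\sum_cx_j(c)\,c(s)$$
obtained as follows. Choose a solution $q$ of the system for $\Psi_\chi$. For each cell $j=(e_1,e_2,l)$, with $e_\chi=(v',v)$, choose a probability vector $x_j$ on $\bigcup_b\mathcal C_{\chi b}$ which gives mass $q_v(b)$ to $\mathcal C_{\chi b}$.

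For each signal fix one such representation, and put $D=\mathrm{avg}_j|x_j|^2$. Then:

- **(P1)** If $\Psi_\chi$ is unsatisfiable, then $D\le\sigma$ throughout $U_\chi$. This follows from $|x_j|^2\le|q_v|^2$ and (5).
- **(P2)** If $\Psi_\chi$ is satisfiable, there are labels $b_j$ such that $U_\chi$ contains every signal with $f(j,\cdot)\in\mathcal C_{\chi b_j}$ for all $j$.

**3°. Selectors.** A *selector* is a randomized polynomial-time algorithm which receives two formulas and, when exactly one is satisfiable, identifies it with probability at least $2/3$.

A selector implies NP = RP, by Selman's argument [20]. Amplify it by majority vote. Given a formula, fix its variables one at a time, letting the selector choose between the two restrictions. Finally, check the resulting assignment.

### A.4 The hard instances

Suppose that $\mu\mapsto P_\mu$ is not affine. Fix an integer $t\ge1$ and priors $\lambda_1,\lambda_2$ with rational atoms, whose weights can be computed within $\tau$ in time $\mathrm{poly}(1/\tau)$. Put $\mu_\chi=\bar\lambda_\chi$, and fix
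$$0<H<h^2(P_{\mu_1},P_{\mu_2}).$$

The sites will be split into parts $S_0,S_1,S_2$, of relative sizes $1-\rho$, $\rho/2$, $\rho/2$. Given a further prior $\lambda_0$, the *site priors of $H_\chi$* are
$$\lambda_0\text{ on }S_0,\qquad\lambda_\chi\text{ on }S_1,\qquad\lambda_{3-\chi}\text{ on }S_2 .$$
Draw the entries of a signal on $\mathcal J\times S$ independently from these priors, and then take $K$ observations with uniform design. Denote their law by $Q_\chi^K$. By Assumption I, it can be simulated in polynomial time to any inverse-polynomial accuracy.

**Lemma A.1.** *There are a rational prior $\lambda_0$ and $\rho_0>0$ such that the following holds for every rational $\rho\in(0,\rho_0]$. Given formulas $\Psi_1,\Psi_2$ and a sufficiently large integer $L$, a randomized algorithm, polynomial in $L$ and the formula lengths, either identifies an unsatisfiable formula or outputs an instance. The instance has uniform design on $\mathcal J\times S$, with $J\ge L$ and $|S|=O(\ln J)$. With probability at least $0.9$, it has these properties for all $K$:*

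*(a) $\rho H\le\delta\le1/2$.*

*(b) If at least one formula is unsatisfiable, some test with $K$ observations has risk at most $2e^{-K\rho H}$.*

*(c) If $\Psi_\chi$ is satisfiable, then $Q_\chi^K$ is within total variation $2K^{t+1}/J^t$ of a mixture of the laws $(P^f)^{\otimes K}$, $f\in U_\chi$.*

**Proof.**

**1°. Separating the barycenters.** Clipping $\frac12\ln(p_{\mu_1}/p_{\mu_2})$ gives a bounded function $\phi_0$ with
$$\mathbf E_{\mu_1}e^{-\phi_0}<1-H,\qquad\mathbf E_{\mu_2}e^{\phi_0}<1-H.\tag{6}$$
Let $d_0=\mathrm{diam}\,\mathcal M$. By continuity and Chebyshev's inequality, there is $\eta\in(0,1)$ such that (6) persists when $P_{\mu_\chi}$ is replaced by any mixture $P_\lambda$ with
$$\sum_a\lambda(a)|a-\mu_\chi|^2\le2\eta d_0^2 .$$

**2°. A statistic which sees oscillation.** The model is not affine, so there are a set $B\subset\mathcal Y$ and a segment of $\mathcal M$ on which $P_\mu(B)$ lies somewhere below its chord. Parameterize the segment by $z\in[0,1]$, and let $g(z)$ be this function minus its chord.

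For small $c>0$, the function $g(z)+cz(1-z)$ attains its minimum at an interior point $z_0$. Hence
$$g(z)\ge g(z_0)+c(2z_0-1)(z-z_0)+c(z-z_0)^2 .$$
We obtain a segment $[a-u,a+u]\subset\mathcal M$, $u\ne0$, and constants $c_0\in(0,1]$, $c_1$, such that $G(\xi)=P_{a+\xi u}(B)$ satisfies
$$G(\xi)\ge G(0)+c_1\xi+c_0\xi^2,\qquad|\xi|\le1 .$$
Take the segment so short that $h^2<1/4$ between any two of its distributions. Then move its endpoints to nearby rational points. This preserves the last condition and changes the displayed inequality by at most $c_0\eta/8$. Let $\lambda_0$ be uniform on $a\pm u$.

Choose $\sigma\le\eta/8$ so small that every random variable $\xi\in[-1,1]$ with $|\mathbf E\xi|\le\sigma$ satisfies
$$\begin{aligned}\mathbf E\xi^2\ge\eta-\sigma\ &\Longrightarrow\ \mathbf EG(\xi)\ge G(0)+\tfrac34c_0\eta,\\ \mathbf E\xi^2\le2\sigma\ &\Longrightarrow\ \mathbf EG(\xi)\le G(0)+\tfrac14c_0\eta.\end{aligned}\tag{7}$$
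The first implication uses the quadratic lower bound, and the second uses continuity of $G$ at 0.

By injectivity and compactness, there is $c_2>0$ such that all random variables $\xi,\xi'\in[-1,1]$ satisfy
$$\mathbf E(\xi-\xi')^2\ge\eta/2\ \Longrightarrow\ \mathbf E\,h^2(P_{a+\xi u},P_{a+\xi'u})\ge2c_2.\tag{8}$$
Put $\rho_0=\min\{1/4,\ c_2,\ (c_0\eta)^2/512\}$.

**3°. The codebook.** Apply the construction of A.3 with this $\sigma$. Each list $\mathcal C_{\chi b}$ has $J^{3t}$ codewords, whose entries are drawn independently from the site priors of $H_\chi$. Write $\tilde c=c-\mathbf Ec$. We require two properties.

- **(C1)** For all distinct codewords $c,c'$ and $r=0,1,2$,
$$|\mathrm{avg}_{S_r}\tilde c^T\tilde c'|\le\sigma|u|^2,\qquad|\mathrm{avg}_{S_0}\tilde c|\le\sigma|u| .$$
- **(C2)** For every list and any $t$ distinct sites, the values at these sites of a uniformly chosen codeword have law within total variation $J^{-t}$ of the product of the site priors.

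By Hoeffding's inequality and the union bound, (C1) fails with probability $O(J^{6t}e^{-c'|S|})$, and (C2) with probability $O(|S|^te^{-c'J^t})$, for some constant $c'>0$. Take $|S|$ to be a large multiple of $\lceil\ln J\rceil$, compatible with the prescribed proportions. For large $L$, both properties hold with probability at least $0.95$. Rounding the prior weights to inverse-polynomial accuracy costs at most $0.05$.

On $\mathcal J\times S_0$, write a signal of $U_\chi$ as $f=a+\xi u$. Expanding squares and using (C1), we get
$$|\mathrm{avg}\,\xi|\le\sigma,\qquad|\mathrm{avg}\,\xi^2-D|\le\sigma,\qquad|\mathrm{avg}\,\xi\xi'|\le\sigma,\tag{9}$$
where $\xi'$ comes from any signal of the other polytope. Likewise, on each of $\mathcal J\times S_1$ and $\mathcal J\times S_2$, the mean squared distance from $f$ to the barycenter of the site prior is at most $(D+\sigma)d_0^2$.

Let the detector $\phi$ equal $0$, $\phi_0$, $-\phi_0$ at sites in $S_0,S_1,S_2$ respectively. By step 1°,
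$$\begin{aligned}\mathbf E_{P^f}e^{-\phi}&\le1-\rho H&&\text{if }f\in U_1,\ D\le\eta,\\ \mathbf E_{P^f}e^{\phi}&\le1-\rho H&&\text{if }f\in U_2,\ D\le\eta.\end{aligned}\tag{10}$$

**4°. Proof of (a).** Take $f\in U_1$ and $f'\in U_2$. If both have $D\le\eta$, then (10) and Cauchy–Schwarz give $h^2(P^f,P^{f'})\ge\rho H$.

Otherwise (9) gives $\mathrm{avg}(\xi-\xi')^2\ge\eta-4\sigma\ge\eta/2$. By (8), $h^2(P^f,P^{f'})\ge2(1-\rho)c_2\ge\rho\ge\rho H$.

Finally, $\delta\le1/4+\rho\le1/2$.

**5°. Proof of (b).** By symmetry, suppose that $\Psi_2$ is unsatisfiable. For an observation with site $s$ and response $y$, put
$$Z=\mathbf 1\{s\in S_0\}\big(\mathbf 1\{y\in B\}-G(0)-c_0\eta/2\big).$$
Then $|Z|\le2$. By (7) and (9), $\mathbf EZ\ge c_0\eta/8$ when $D\ge\eta$, and $\mathbf EZ\le-c_0\eta/8$ when $D\le\sigma$. In either case, the sum of $K$ copies fails to have the sign of its mean with probability at most $\exp\{-K(c_0\eta)^2/512\}\le e^{-K\rho H}$.

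Accept $H_1$ if $\sum Z>0$ or $\sum\phi\ge0$, and accept $H_2$ otherwise.

- Under $H_2$ we have $D\le\sigma$ by (P1). The preceding bound and (10) give error probability at most $2e^{-K\rho H}$.
- Under $H_1$, use the statistic $Z$ if $D\ge\eta$, and (10) otherwise. The error probability is at most $e^{-K\rho H}$.

**6°. Proof of (c).** Choose $f(j,\cdot)$ uniformly from $\mathcal C_{\chi b_j}$, independently over cells. By (P2), $f\in U_\chi$.

The probability that some cell receives more than $t$ observations is at most $K^{t+1}/J^t$. Condition on design points for which this does not happen. By (C2), the signal values at these points have law within $KJ^{-t}$ of the product of the site priors. Adding the two errors proves (c). ∎

### A.5 Proof of Theorem 3.2

**1°. Parameters.** Since $\Gamma>1$, the model is not affine. By the definition of $\Gamma$ and continuity, there are priors $\lambda_1,\lambda_2$ with rational atoms and weights, and numbers $H_0,H$, such that
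$$\gamma h_0<H_0<H<h^2(P_{\bar\lambda_1},P_{\bar\lambda_2}),\qquad h_0=h^2(P_{\lambda_1},P_{\lambda_2}).$$
Apply Lemma A.1 with $t=1$. Choose a rational $\rho\le\rho_0$ so small that
$$-\gamma\ln(1-\rho h_0)<\rho H_0=:\delta_0.\tag{11}$$

Let $\beta_K$ be the least sum of error probabilities for testing $(Q_1^1)^{\otimes K}$ against $(Q_2^1)^{\otimes K}$. It does not depend on the formulas, $J$ or $|S|$, because the response and the part containing the site form a sufficient statistic. Chernoff's theorem [6] states that
$$\lim_{K\to\infty}\beta_K^{1/K}=\inf_{0<z<1}\int(dQ_1^1)^z(dQ_2^1)^{1-z}.$$
The integral is convex in $z$. Exchanging $S_1$ and $S_2$ shows that it is symmetric about $1/2$. The limit therefore equals $1-\rho h_0$.

By (11) and $H>H_0$, all sufficiently small $\epsilon$ satisfy
$$\beta_K\ge7\epsilon,\qquad2e^{-K_0\rho H}\le\epsilon.\tag{12}$$
Fix such an $\epsilon$, and take $L\ge2K^2/\epsilon$ large enough for the lemma.

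**2°. Errors on simulated data.** Consider an instance with properties (a)–(c). For a test with $K$ observations, let $\alpha_\chi$ be its probability of rejecting $H_\chi$ under $Q_\chi^K$. The laws $Q_\chi^K$ and $(Q_\chi^1)^{\otimes K}$ agree when the design points are distinct. Hence
$$\alpha_1+\alpha_2\ge\beta_K-2K^2/J\ge6\epsilon.\tag{13}$$
If the test has risk at most $\epsilon$, property (c) gives
$$\alpha_\chi\le2\epsilon\quad\text{whenever }\Psi_\chi\text{ is satisfiable}.\tag{14}$$

**3°. Proof of (i).** Take both formulas satisfiable. Then $\delta\ge\delta_0$ by (a). Since (13) and (14) are incompatible, no test with $K$ observations has risk at most $\epsilon$.

**4°. Proof of (ii).** Suppose that a test as in (ii) exists, and that exactly one formula is satisfiable. If the algorithm of the lemma identifies an unsatisfiable formula, output the other one.

Otherwise, with probability at least $0.9$ the instance has properties (a)–(c). By (a), (b) and (12), it then satisfies $\delta_0\le\delta\le1/2$ and $K_*(\epsilon)\le K_0$, so the test has risk at most $\epsilon$ on it. By (13) and (14), the satisfiable index has $\alpha_\chi\le2\epsilon$, and the other index has $\alpha_\chi\ge4\epsilon$.

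Estimate both numbers by running the test on $O(\epsilon^{-2})$ simulated samples, and output the index with the smaller estimate. This is a selector, so NP = RP. ∎

### A.6 Proof of Theorem 4.1

Proposition 3.1 and (1) show that (b) implies both (c) and the existence of a near-optimal polynomial-time test. The converses follow from Theorem 3.2(i) and (ii), with $\gamma$ a large integer. It remains to prove that (a) and (b) are equivalent.

**1°. (a) implies (b).** If $\mathbf E_P|T|^2$ and $\mathbf E_Q|T|^2$ are at most $C$, Cauchy–Schwarz gives
$$|\mathbf E_PT-\mathbf E_QT|\le\sqrt{8C}\,h(P,Q).\tag{15}$$
Apply this to $P_\lambda,P_{\lambda'}$ and use (3).

**2°. (b) implies (a) on finite sets.** We follow Barankin's duality argument [2]. We estimate one coordinate of $\mu$, denoted $\ell(\mu)$. Let $a_1,a_2,\dots$ be distinct points, dense in $\mathcal M$, and let $\lambda$ be a prior with support exactly $\{a_1,\dots,a_N\}$.

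For $\zeta$ of total mass zero on this set, apply (2) and (3) to $\lambda$ and $\lambda+s\zeta$ with small $s$. Since $h^2\le\frac12\chi^2$, we get
$$\ell(\bar\zeta)^2\le C_1\int p_\zeta^2/p_\lambda ,$$
where $C_1$ depends on neither $\lambda$ nor $N$. Thus $p_\zeta/p_\lambda\mapsto\ell(\bar\zeta)$ is a well-defined bounded functional on a space of centered functions in $L^2(P_\lambda)$.

Add $\ell(\bar\lambda)$ to its Riesz representer. This gives a statistic $T$, unbiased for $\ell$ at $a_1,\dots,a_N$, with $\mathbf E_{P_\lambda}T^2\le C_2:=C_1+\max_{\mathcal M}\ell^2$.

Consider the convex set of vectors $v\in\mathbf R^N$ which dominate $(\mathbf E_{a_i}T^2)_{i\le N}$ for some $T$ unbiased at these points. We claim that it contains a vector with all entries below $C_2+1$. Otherwise, separation gives a probability vector $\lambda$ with $\lambda^Tv\ge C_2+1$ on the set. Mixing $\lambda$ with a small multiple of the uniform distribution then contradicts the preceding paragraph. So there is $T_N$, unbiased at $a_1,\dots,a_N$, with $\mathbf E_{a_i}T_N^2\le C_2+1$ for all $i\le N$.

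**3°. Passage to the limit.** The vectors $(T_N,\dots,T_N,0,0,\dots)$, with $N$ copies of $T_N$, are bounded in $\bigoplus_iL^2(2^{-i}P_{a_i})$. By weak compactness and Mazur's lemma, convex combinations of the tails of $(T_N)$ converge in every $L^2(P_{a_i})$. A subsequence converges almost everywhere for all $P_{a_i}$.

The limit $T$ is unbiased at every $a_i$, with second moments at most $C_2+1$. Fatou's lemma extends this bound to all $\mu\in\mathcal M$, and (15) then extends unbiasedness. ∎

### A.7 Proof of Theorem 4.2

**1°. Reduction of (i) to estimation.** By convex quadratic programming, find the closest pair $f^*\in U_1$, $g^*\in U_2$ in the norm $\|f\|^2=\mathrm{avg}_i|f_i|^2$. Let $d$ be their distance; if $d=0$, there is nothing to prove. By (1) and (3), $K_*(\epsilon)\ge c/d^2$ for a constant $c>0$.

Put $v=(f^*-g^*)/d$. The linear form $\ell(f)=\mathrm{avg}_i\,v_i^Tf_i$ separates $U_1$ from $U_2$ with gap $d$. By Chebyshev's inequality, it suffices to estimate $\ell(f)$ with mean squared error $O(d^2/M)$ whenever $K\ge Mn^{1-1/k}/d^2$, where $M$ is a large constant.

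**2°. Finite degree.** Let $T(y_1,\dots,y_k)$ be a symmetric unbiased estimate of $\mu$. Use the U-statistic with kernel
$$n^{k-1}\,\mathbf 1\{i_1=\dots=i_k\}\,v_{i_1}^TT(y_1,\dots,y_k).$$
It is unbiased for $\ell(f)$. The conditional mean of the kernel given $r$ arguments has second moment $O(n^{r-1})$. By Hoeffding's variance formula [12], the variance of the U-statistic is
$$O\Big(\sum_{r=1}^kn^{r-1}K^{-r}\Big)=O(d^2/M).$$
The values of $T$ can be chosen to solve a fixed nonsingular linear system with computable coefficients. Rounding them within $1/K$ does not affect the bound.

**3°. Infinite degree.** Let $N_i$ be the number of responses at point $i$. When $N_i>0$, their empirical distribution has expected squared Hellinger error at most $|\mathcal Y|/N_i$. Let $\hat f_i$ minimize the Hellinger distance to this distribution, within $K^{-1/2}$, over a grid of mesh $K^{-1/2}$. When $N_i=0$, choose $\hat f_i\in\mathcal M$ arbitrarily. By (3),
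$$\mathbf E|\hat f_i-f_i|^2=O\big(\mathbf E(N_i+1)^{-1}+K^{-1}\big)=O(n/K).$$
So $\ell(\hat f)$ has the required accuracy. This proves (i).

**4°. Matching moments.** For (ii) we match moments and count collisions, as is customary in distribution testing (see, e.g., [18]). Choose an integer $t$ with $1\le t<k$ and $\beta<t/(t+1)$.

Let $\mathcal F$ be the span of the functions $\mu\mapsto p_\mu(y_1)\cdots p_\mu(y_t)$. It contains the constants and all shorter products. Since $t<k$, some coordinate of $\mu$ does not belong to $\mathcal F$.

A basis of $\mathcal F$ together with this coordinate has a nonsingular evaluation matrix at suitable rational points. Solving a linear system with this matrix gives a signed measure which annihilates $\mathcal F$ but not the coordinate. Its normalized positive and negative parts are priors $\lambda_1,\lambda_2$, with efficiently computable weights, such that
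$$\bar\lambda_1\ne\bar\lambda_2,\qquad\sum_a\lambda_1(a)P_a^{\otimes t}=\sum_a\lambda_2(a)P_a^{\otimes t}.$$

**5°. The selector.** Apply Lemma A.1 with any admissible $H$ and $\rho$, and choose $K_0$ with $2e^{-K_0\rho H}\le\epsilon$. Since $n=O(J\ln J)$ and $K=O(n^\beta)$, the quantity $\theta=K^{t+1}/J^t$ can be made arbitrarily small by increasing $L$.

The laws $Q_1^K,Q_2^K$ agree unless some design point is observed more than $t$ times. In the notation of A.5, this gives $\alpha_1+\alpha_2\ge1-\theta$.

Suppose that exactly one formula is satisfiable and that a test as in (ii) exists. By (b), $K_*(\epsilon)\le K_0$. By (c), the satisfiable index has $\alpha_\chi\le\epsilon+2\theta$. The other index therefore has $\alpha_\chi\ge1-\epsilon-3\theta$. For small $\theta$ these bounds are separated by a constant, and simulation gives a selector as before. ∎

### A.8 Proof of Theorem 5.1

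**1°. The codebook.** Choose a rational interior point $a$ with $F'(a)F''(a)\ne0$. Then $0<F(a)<1$. We shall fix a small $\sigma>0$, and after it a small rational $\beta\in(0,\sigma^2/8]$. Put $\bar F=\frac12[F(a+\beta)+F(a-\beta)]$, and let $a'$ be the point near $a$ with $F(a')=\bar F$.

Use the construction of A.3, with $S$ split into halves $S_0,S_1$ of size $\ell$. For each $(\chi,b)$, draw $N=\lceil e^{\beta\ell}\rceil$ independent uniform vectors $z\in\{\pm1\}^S$. Discard those whose average on either half exceeds $\sigma\beta$ in absolute value. Each remaining $z$ gives the codeword $a+\beta z$, except that for $\chi=2$ the codeword equals $a'$ on $S_1$.

By Hoeffding's inequality, with probability $1-O(N^2e^{-\sigma^2\ell/2})$ all distinct draws satisfy $|\mathrm{avg}\,zz'|\le\sigma$ on each half. This probability tends to 1 as $\ell\to\infty$.

**2°. Simulation.** We use the second-moment form of Wyner's soft covering argument [21]. Let $\bar P$ be the law of i.i.d. Bernoulli$(\bar F)$ responses on $S$.

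For uniform $z$, the likelihood ratio of the responses with respect to $\bar P$ averages to 1 over $z$. Its second moment is at most $(1+C\beta^2)^{2\ell}$, where $C$ does not depend on $\beta$. So before discarding, the response law of a uniform codeword from a list has expected $\chi^2$-divergence from $\bar P$ at most
$$(1+C\beta^2)^{2\ell}/N\le e^{-\beta\ell/2},$$
provided $\beta\le1/(4C)$. The expected discarded fraction is at most $4e^{-\sigma^2\beta^2\ell/2}$.

Take $\ell$ to be a large multiple of $\lceil\ln J\rceil$; then $N$ is polynomial in $J$. For large $L$, with probability at least $0.9$ the correlation bounds hold and every list gives a response law within total variation $J^{-2}$ of $\bar P$.

By (P2), if $\Psi_\chi$ is satisfiable, then $\bar P^{\otimes J}$ is within $1/J$ of a mixture of laws from $H_\chi$. Replacing $a'$ by a rational number within $n^{-2}$, found by bisection, adds $O(1/n)$ to this error.

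**3°. The minimax risk.** Let $Z_0,Z_1$ be the averages of
$$\frac{2\,(y-F(a))}{F''(a)\beta^2}$$
over $\mathcal J\times S_0$ and $\mathcal J\times S_1$. On a half where the codewords are $a+\beta z$, write $f=a+\beta\xi$. As in (9), $|\mathrm{avg}\,\xi|\le\sigma\beta$ and $|\mathrm{avg}\,\xi^2-D|\le\sigma$.

By Taylor's formula, the mean of $(Z_0,Z_1)$ is $(D,D)$ under $H_1$ and $(D,1)$ under $H_2$, up to an error $O(\sigma)+o(1)$ as $\beta\to0$. The constant in $O(\sigma)$ does not depend on $\beta$. Fix $\sigma$, then $\beta$, then $L$, so that $\sigma$ and this error, including the rounding of $a'$, are below $0.05$.

Now apply (P1).

- If $\Psi_1$ is unsatisfiable, the mean of $Z_1$ is within $0.2$ of 0 under $H_1$, and within $0.2$ of 1 under $H_2$.
- If $\Psi_2$ is unsatisfiable, the same holds for $Z_1-Z_0$.

In either case, Hoeffding's inequality bounds the minimax risk by $e^{-cn}$.

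**4°. The selector.** Suppose that exactly one formula is satisfiable, and run the assumed test on data drawn from $\bar P^{\otimes J}$. By steps 2° and 3°, it accepts the satisfiable index with probability at least $1-\epsilon-O(1/L)$. For large $L$ this exceeds $1/2$ by a constant, so a majority vote gives a selector. ∎
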